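\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\pt}{\partial}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\n}{\nabla}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{The K\"ahler condition under the Ricci flow,\\
without bounds on the Weyl tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a complete Ricci flow which starts at a K\"ahler metric
stays K\"ahler, in every dimension, under growth conditions on the
Ricci tensor and its first two covariant derivatives. Nothing is
assumed about the Weyl tensor, the injectivity radius or the volume of
balls. The conclusion was known when $|Rm|\le K/t$, a bound which
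implies our conditions. As an application, a complete K\"ahler metric
is the initial value of at most one Ricci flow whose Ricci tensor is
bounded in $C^1$, however fast its curvature grows at infinity.
\end{abstract}

\section{Introduction}

A Ricci flow on a connected manifold $M^n$ is a family of metrics,
smooth on $M\times[0,T]$, which solves
\begin{equation}\label{rf}
\pt_t g=-2Rc .
\end{equation}
We call it complete if every $g(t)$ is complete. Its use in complex
geometry rests on the principle that a flow which is K\"ahler at time
zero remains K\"ahler. On a closed manifold this follows from the
existence of the K\"ahler-Ricci flow and the uniqueness of solutions
of (\ref{rf}). On a noncompact manifold neither ingredient is available
in general, and one has to exclude non-K\"ahler perturbations which
come in from infinity, as Tychonoff's solution of the heat equation
does.

Shi \cite{S2} proved the principle for complete flows of bounded
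curvature. Huang and Tam \cite{HT} extended it to complete flows with
\begin{equation}\label{ht}
|Rm|\le K/t,
\end{equation}
and Lee and Tam \cite{LT} gave a second proof. These arguments apply the
maximum principle to the non-K\"ahler part of the curvature, whose
evolution equation has the whole of $Rm$ as a coefficient. The
uniqueness theorems of Chen-Zhu \cite{CZ}, Kotschwar \cite{K1,K2} and Lee
\cite{L} offer another route, but they also need a bound on $Rm$ for at
least one solution. Recently Huang and Peng \cite{HP2} showed that
(\ref{ht}) holds automatically for a short time if $g(0)$ has Ricci
curvature bounded below and positive injectivity radius. They also
treated flows on complex surfaces which are assumed to stay Hermitian
\cite{HP1}. The problem we consider is whether the principle holds, in
all dimensions, for flows on which only the Ricci tensor is controlled.

To state the answer, let $g(0)$ be K\"ahler with complex structure
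$J_0$. As in \cite{K3}, we extend $J_0$ to later times by the ordinary
differential equation
\begin{equation}\label{J}
\pt_tJ=Rc\circ J-J\circ Rc,\qquad J(0)=J_0 .
\end{equation}
Then $J(t)$ is a $g(t)$-orthogonal almost complex structure. We refer to
$\n J$ as the \emph{torsion}. Given a positive function $\lambda$ on
space-time, consider the two conditions

\medskip
A). \ $|Rc|\le\lambda^2$, \ $|\n Rc|\le\lambda^3$ \ and \
$|\n^2Rc|\le\lambda^4$;

\smallskip
B). \ $|Rc|\le\lambda^2$ \ and \ $|\n J|\le\lambda$.

\medskip\noindent
We write $d_t$ and $B_t$ for the distance and the balls of $g(t)$.

\begin{Thm}\label{mt}
Let $g(t)$, $0\le t\le T$, be a complete Ricci flow on $M$ such that
$(g(0),J_0)$ is K\"ahler. Suppose that for some $o\in M$, $K>0$ and
$0\le\beta<1$, one of the conditions A), B) holds on $M\times(0,T]$ with
$$
\lambda(x,t)=K\big(t^{-\beta}+d_t(o,x)\big).
$$
Then $(g(t),J_0)$ is K\"ahler for all $t\in[0,T]$.
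\end{Thm}

By Shi's derivative estimates \cite{S1}, the bound (\ref{ht}) implies A)
with $\beta=\frac12$, so Theorem \ref{mt} contains the theorem of Huang
and Tam. It is deduced from a local estimate whose constant depends
neither on the Weyl tensor nor on the degree of collapsing. Here $\avg$
denotes the mean value with respect to the Riemannian volume.

\begin{Thm}\label{lt}
There is $C_0=C_0(n)$ with the following property. Let $g(t)$,
$0\le t\le\tau\le1$, be a complete Ricci flow with $(g(0),J_0)$ K\"ahler.
Let $\lambda(t)=Kt^{-\beta}$ with $K\ge1$ and $\frac12\le\beta<1$, and let
$r\ge C_0\int_0^\tau\lambda\,dt$. If one of the conditions A), B) holds on
$\{(x,t):\,0<t\le\tau,\ d_t(p,x)<r\}$, then at time $\tau$
$$
\avg_{B_\tau(p,\,1/(2\lambda(\tau)))}|\n J|^2\le
4\lambda(\tau)^2e^{-\lambda(\tau)r/2}.
$$
\end{Thm}

When the Ricci tensor is bounded, its second derivatives play no role.
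Together with a uniqueness theorem for the K\"ahler-Ricci flow from
\cite{HP1}, this gives

\begin{Cor}\label{cor}
Let $g_0$ be a complete K\"ahler metric. There is at most one Ricci flow
on $M\times[0,T]$ with $g(0)=g_0$ and
\begin{equation}\label{c1}
\sup_{M\times[0,T]}|Rc|<\infty,\qquad
\int_0^T\sup_M|\n Rc|\,dt<\infty ,
\end{equation}
and such a flow is K\"ahler.
\end{Cor}

These hypotheses put no restriction on the growth of $Rm$. For
instance, take a Gibbons-Hawking space with infinitely many centers
\cite{AKL}, grouped in pairs whose separations tend to zero fast enough.
Its curvature exceeds any prescribed function of the distance along a
sequence of points, and its injectivity radius is zero. Its product with
a K\"ahler-Ricci flow on a closed manifold still satisfies A) and
(\ref{c1}). We do not decide whether a bound on $|Rc|$ alone is enough in
all dimensions, or whether the growth conditions can be dropped
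altogether.

There is a reason to expect the Weyl tensor to drop out. On a
K\"ahler-Einstein manifold, Koiso \cite{Ko} expressed the linearized
Einstein operator through Hodge Laplacians. M. Wang \cite{W}, for metrics
with a parallel spinor, and Dai, X. Wang and Wei \cite{DWW}, for the
spin$^c$ structure of a K\"ahler metric, related that operator to the
square of a twisted Dirac operator. We use this idea in a nonlinear
form, with no K\"ahler metric at positive times to compare with. The
torsion is the covariant derivative of the canonical spinor of $J(t)$.
Up to a divergence and lower order terms, the time derivative of its
squared norm is a difference of two squares (Lemma \ref{ev}). The main
step, Lemma \ref{coer}, shows that after integration the square with the
bad sign is at most $\frac{n-1}{n}$ times the other one. Energy methods
for the uniqueness of the Ricci flow are due to Kotschwar \cite{K1}, and
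other spinorial energies along the flow appear in \cite{B,BO}.

Unless stated otherwise, $C$ stands for a constant which depends only on
$n$. Repeated indices are summed.

\section{Preliminaries}

Here we collect the formulas for moving frames and spinors that will be
needed. Let $u(t):TM\to TM$ solve $\pt_tu=Rc\circ u$, $u(0)=\mathrm{id}$.
It is an isometry from $g(0)$ to $g(t)$, and $J(t)=uJ_0u^{-1}$. We work
with orthonormal frames of the form $e_a(t)=u(t)e_a(0)$, and let $D_t$
differentiate the components of a tensor in such a frame. Thus $D_tg=0$
and $D_tJ=0$. The variation formula for the Christoffel symbols gives,
on tensors,
\begin{equation}\label{comm}
D_t\n_k-\n_kD_t=R_{kl}\n_l+A_k,\qquad
\lp A_ke_a,e_b\rp=\n_bR_{ka}-\n_aR_{kb},
\end{equation}
where the skew endomorphism $A_k$ acts as a derivation. In particular the
torsion $\Theta=\n J$ satisfies
\begin{equation}\label{tor}
D_t\Theta_k=R_{kl}\Theta_l+[A_k,J].
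\end{equation}

For the following facts on spin$^c$ structures see \cite[Chapter 3]{F}.
The almost Hermitian structure $(g,J)$ has the spinor bundle
$S=\Lambda^{0,*}M$, with the unit section $\psi=1\in\Lambda^{0,0}$. We
write $\lp\,,\rp$ for the real part of the Hermitian product. Clifford
multiplication is skew and $e_ae_b+e_be_a=-2\delta_{ab}$. The connection
$\n-\frac12J\n J$ preserves $g$ and $J$, so it induces a connection $\n'$
on $S$, and $\n'\psi=0$. We give $S$ the connection
$$
\n_k=\n'_k+\tfrac18\lp J\Theta_ke_a,e_b\rp e_ae_b ,
$$
which is a spin$^c$ connection over the Levi-Civita connection. Let
$D=e_k\n_k$ be its Dirac operator, and put
$$
\Psi_k=\n_k\psi,\qquad \chi=D\psi=e_k\Psi_k .
$$
The skew endomorphism $J\Theta_k$ anticommutes with $J$, so it is a real
form of type $(2,0)+(0,2)$. The spinor $\Psi_k$ is a fixed nonzero
multiple of its $(0,2)$ part. Hence
\begin{equation}\label{eqv}
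C^{-1}|\Theta|\le|\Psi|\le C|\Theta|,\qquad \lp\Psi_k,i\psi\rp=0 .
\end{equation}

The curvature of $S$ is
$\Omega_{jk}=\frac14\lp R(e_j,e_k)e_a,e_b\rp e_ae_b+\frac i2F_{jk}$, where
$F$ is a closed real 2-form. Its Clifford contractions are
$$
P_k=e_j\Omega_{jk}=\tfrac12(R_{jk}+iF_{jk})e_j,\qquad
Q=-\tfrac12e_kP_k=\tfrac14R+\tfrac i4F_{jk}e_je_k ,
$$
and the Lichnerowicz formula reads $D^2=\n^*\n+Q$. From $dF=0$ and
$2\n_jR_{jk}=\n_kR$ we obtain
\begin{align}
\n_kP_k&=\big(\tfrac14\n_jR+\tfrac i2\n_kF_{jk}\big)e_j=e_k\n_kQ,
\label{b1}\\
-e_j\n_jP_k-\n_kQ&=\tfrac14\lp A_ke_a,e_b\rp e_ae_b+\tfrac i2\n_jF_{jk}.
\label{b2}
\end{align}

Finally, we introduce the spinors
$$
E_k=P_k\psi,\qquad s=Q\psi=-\tfrac12e_kE_k,\qquad G_k=E_k-e_ks .
$$
Since $\Omega_{jk}\psi=\n_j\Psi_k-\n_k\Psi_j$, they are first derivatives of
$\Psi$:
\begin{equation}\label{Es}
E_k=e_j\n_j\Psi_k-\n_k\chi,\qquad s=\n_k\Psi_k+D\chi .
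\end{equation}
Pairing $E_k$ with $ie_j\psi$ gives
\begin{equation}\label{F}
F_{jk}=2\lp E_k,ie_j\psi\rp-R_{lk}\lp e_l\psi,ie_j\psi\rp .
\end{equation}
Therefore
\begin{equation}\label{PQ}
|P|+|Q|\le C(|Rc|+|E|).
\end{equation}
By (\ref{b1}) we have $\n_kG_k=P_k\Psi_k-e_kQ\Psi_k$, and so
\begin{equation}\label{divG}
|\n_kG_k|\le C(|Rc|+|E|)|\Psi| .
\end{equation}

\section{The rate of change of the torsion}

The aim of this section is an energy inequality for $\Psi$ in which the
Weyl tensor does not appear. We start with a pointwise identity.

\begin{Lem}\label{ev}
Along the Ricci flow,
$$
\tfrac12\pt_t|\Psi|^2=|s|^2-|E|^2+\n_jW_j+q,
$$
where $|W|\le C|E||\Psi|$ and $|q|\le C(|Rc|+|E|)|\Psi|^2$.
\end{Lem}

\begin{proof}
Identify the spinor bundles at different times by $u(t)$. Then $\psi$ and
Clifford multiplication by $e_a(t)$ do not depend on $t$. Locally the
connection on $S$ is $d+\frac14\lp\n e_a,e_b\rp e_ae_b+i\alpha$ for a real
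1-form $\alpha$. So, by (\ref{comm}) and (\ref{b2}), the following
equalities hold modulo real multiples of $i\psi$:
\begin{align*}
D_t\Psi_k&=R_{kl}\Psi_l+\tfrac14\lp A_ke_a,e_b\rp e_ae_b\psi\\
&=R_{kl}\Psi_l-e_j\n_jE_k-\n_ks+e_jP_k\Psi_j+Q\Psi_k .
\end{align*}
Take the inner product with $\Psi_k$. The multiples of $i\psi$ disappear
by (\ref{eqv}), and the terms containing $Rc$, $P$ and $Q$ go into $q$ by
(\ref{PQ}). For the other two terms, (\ref{Es}) gives
\begin{align*}
-\lp e_j\n_jE_k,\Psi_k\rp&=\n_j\lp E_k,e_j\Psi_k\rp-|E|^2-\lp E_k,\n_k\chi\rp,\\
-\lp\n_ks,\Psi_k\rp&=-\n_k\lp s,\Psi_k\rp+|s|^2+\lp e_ks,\n_k\chi\rp .
\end{align*}
The last terms of these two lines add up to
$$
-\lp G_k,\n_k\chi\rp=-\n_k\lp G_k,\chi\rp+\lp\n_kG_k,\chi\rp .
$$
In view of (\ref{divG}), the lemma holds with
$W_j=\lp E_k,e_j\Psi_k\rp-\lp s,\Psi_j\rp-\lp G_j,\chi\rp$.
\end{proof}

For the rest of the section we fix a time, a number $\Lambda\ge1$ and a
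relatively compact open set $U\subset M$. We also fix Lipschitz functions
$w>0$ and $0\le\zeta\le1$ on $\overline U$, with $\zeta$ compactly supported
in $U$. We assume that on $U$
\begin{equation}\label{hyp}
|Rc|\le1,\qquad|\Psi|\le\Lambda,\qquad|\n w|\le\Lambda w,\qquad
|\n\zeta|\le\Lambda .
\end{equation}
Constants in this section depend on $n$ and $\Lambda$ only, and
$\|\cdot\|$ is the norm of $L^2(U)$. Put
$$
\phi=\zeta w,\qquad X=\|\phi E\|,\qquad I=\|w\Psi\| .
$$
Note that $|\n\phi|\le2\Lambda w$. We write $x\approx y$ when
$|x-y|\le CI(X+I)$.

Pointwise, the relation $s=-\frac12e_kE_k$ only gives
$|s|^2\le\frac n4|E|^2$. The approximate conservation law (\ref{divG})
yields a better constant after integration.

\begin{Lem}\label{coer}
Under (\ref{hyp}) we have
$\|\phi s\|^2\le\frac{n-1}{n}X^2+CI(X+I)$.
\end{Lem}

\begin{proof}
\emph{Step 1: a G\aa rding inequality.} We have no bound on $F$. However,
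(\ref{Es}) and (\ref{F}) show that
$$
\big|F_{jk}-2\n_l\lp e_l\Psi_k-\delta_{lk}\chi,\,ie_j\psi\rp\big|
\le C(|Rc|+|\Psi|^2)\le C .
$$
Thus $F$ is the divergence of a bounded tensor plus a bounded tensor.
We insert this in the Lichnerowicz formula and integrate by parts. For
every spinor $\xi\in H^1_0(U)$ this gives
\begin{equation}\label{g1}
\big|\,\|D\xi\|^2-\|\n\xi\|^2\big|=\Big|\int_U\lp Q\xi,\xi\rp\Big|
\le C\|\xi\|\big(\|\xi\|+\|\n\xi\|\big),
\end{equation}
and consequently
\begin{equation}\label{g2}
\|\n\xi\|^2\le2\|D\xi\|^2+C\|\xi\|^2 .
\end{equation}

\emph{Step 2: an approximate solution of $D\eta=s$.} Let
$\mu=\Lambda^2+1$. By (\ref{g2}) and the Lax-Milgram lemma there is
$v\in H^1_0(U)$ with $D^2v+\mu v=s$. It is smooth in $U$. We test the
equation with $w^2v$, using
$$
\lp Dv,D(w^2v)\rp=|D(wv)|^2-|\n w|^2|v|^2
$$
and $s=\n_k(\Psi_k+e_k\chi)$. The result is
\begin{align*}
\|D(wv)\|^2+\|wv\|^2&\le-\int_U\lp\Psi_k+e_k\chi,\n_k(w^2v)\rp\\
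&\le CI\big(\|\n(wv)\|+\|wv\|\big).
\end{align*}
By (\ref{g2}) it follows that $\|\n(wv)\|+\|wv\|\le CI$. Hence $\eta=Dv$
satisfies
\begin{equation}\label{eta}
\|w\eta\|+\|w(D\eta-s)\|\le CI .
\end{equation}

\emph{Step 3: three approximate identities.} Since $\|\phi s\|\le CX$,
(\ref{eta}) gives
\begin{equation}\label{i1}
\int\phi^2\lp D\eta,s\rp\approx\|\phi s\|^2 .
\end{equation}
Next let $\xi=\phi\eta\in H_0^1(U)$. By (\ref{eta}),
$$
\|\xi\|+\|D\xi-\phi s\|+\|\n\xi-\phi\n\eta\|\le CI .
$$
So $\|\n\xi\|\le C(X+I)$ by (\ref{g2}), and (\ref{g1}) yields
\begin{equation}\label{i2}
\|\phi\n\eta\|^2\approx\|\phi s\|^2 .
\end{equation}
Thirdly, integrating by parts and using (\ref{divG}), (\ref{hyp}) and
(\ref{eta}), we get
$$
\Big|\int\phi^2\lp G_k,\n_k\eta\rp\Big|
\le C\int\big(\phi w|E|+\phi^2(1+|E|)|\Psi|\big)|\eta|\le CI(X+I).
$$
Now $\lp G_k,\n_k\eta\rp=\lp E_k,\n_k\eta\rp+\lp s,D\eta\rp$. Together with
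(\ref{i1}) this shows
\begin{equation}\label{i3}
\int\phi^2\lp E_k,\n_k\eta\rp\approx-\|\phi s\|^2 .
\end{equation}

\emph{Step 4: completing the square.} Let $c=\frac1{n-1}$ and
$$
Z_k=E_k+(1-c)\n_k\eta-c\,e_ks .
$$
We have $\lp E_k,e_ks\rp=2|s|^2$ and $\lp\n_k\eta,e_ks\rp=-\lp D\eta,s\rp$.
Therefore
\begin{align*}
|Z|^2={}&|E|^2+(1-c)^2|\n\eta|^2+(nc^2-4c)|s|^2\\
&+2(1-c)\lp E_k,\n_k\eta\rp+2c(1-c)\lp D\eta,s\rp .
\end{align*}
Multiply by $\phi^2$, integrate, and apply (\ref{i1})--(\ref{i3}). The total
coefficient of $\|\phi s\|^2$ is
$$
(1-c)^2+nc^2-4c-2(1-c)+2c(1-c)=-1-2c+(n-1)c^2=-\frac n{n-1}.
$$
Thus $0\le\|\phi Z\|^2\approx X^2-\frac n{n-1}\|\phi s\|^2$, which proves the
lemma.
\end{proof}

\begin{Prop}\label{en}
Under (\ref{hyp}) we have
$$
\int_U\zeta^2w^2\,\pt_t|\Psi|^2\,dv\le C(n,\Lambda)\int_Uw^2|\Psi|^2\,dv .
$$
\end{Prop}

\begin{proof}
Integrate the identity of Lemma \ref{ev} against $\phi^2$. The divergence
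term contributes at most $CXI$. Since $|\Psi|\le\Lambda$, the term $q$
contributes at most $CI(X+I)$. By Lemma \ref{coer},
$$
\tfrac12\int\phi^2\pt_t|\Psi|^2\le-\tfrac1nX^2+CI(X+I)\le CI^2 .
$$
\end{proof}

\section{The local estimate}

We now iterate Proposition \ref{en} over short time intervals. Under
condition A) the torsion is not bounded in advance, because
$\int_0\lambda^3dt$ diverges. Its bound has to be recovered at each step.
The next lemma describes one step, at the scale $\lambda=1$. Let
$\theta=\frac2{n+2}$.

\begin{Lem}\label{step}
Let $g(t)$, $0\le t\le\delta\le1$, be a complete Ricci flow, and let $J(t)$
be a family of orthogonal almost complex structures with $D_tJ=0$. Let
$x\in M$, $\ell\ge10$, $\frac12\le\kappa\le1$, and put $\rho=d_0(x,\cdot)$ and
$B=B_0(x,\ell)$. Assume that at time $0$
\begin{equation}\label{s0}
\avg_{B_0(y,\kappa)}|\Theta|^2\le4e^{-2(\ell-\rho(y))}\quad
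\text{for all }y\in B .
\end{equation}
Assume also that A) or B) holds on $B\times[0,\delta]$ with $\lambda=1$, and
in case A) that $|\Theta|(\cdot,0)\le2e^{-\theta(\ell-\rho)}$ on $B$. Then at
time $\delta$
\begin{equation}\label{s1}
\avg_{B_\delta(x,1)}|\Theta|^2\le Ce^{-2\ell},
\end{equation}
and in case A) also $|\Theta|(x,\delta)\le Ce^{-\theta\ell}$.
\end{Lem}

\begin{proof}
On $B\times[0,\delta]$ lengths change by a factor of at most $e$, and
volumes by a factor of at most $C$. Moreover $|\Theta|\le C$ there: this is
assumed in case B), and follows from (\ref{tor}) in case A). Let
$V=\Vol_0B_0(x,1)$. The Bishop-Gromov inequality gives
\begin{equation}\label{bg}
\Vol_0B_0(x,a)\le Ce^{na}V\quad\text{for }a\le\ell .
\end{equation}
Choose the time independent functions
$$
w=e^{-(n+1)\rho},\qquad\zeta=\max\{0,\min\{1,\ell-5-\rho\}\},
$$
and set $\mathcal E(t)=\int\zeta^2w^2|\Psi|^2dv_t$. Since $\zeta=1$ where
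$\rho\le\ell-6$, Proposition \ref{en} with $U=B$ and (\ref{bg}) give
\begin{align*}
\mathcal E'\le C\int_Bw^2|\Psi|^2dv_t
&\le C\mathcal E+Ce^{-2(n+1)\ell}\Vol_0B\\
&\le C\mathcal E+Ce^{-2\ell}V .
\end{align*}
To estimate $\mathcal E(0)$, take a maximal $\kappa$-separated set $\{y_i\}$ in
$B_0(x,\ell-5)$. The balls $B_0(y_i,\kappa)$ cover $B_0(x,\ell-5)$, and by
volume comparison they overlap at most $C$ times. Hence (\ref{eqv}),
(\ref{s0}) and (\ref{bg}) imply
$$
\mathcal E(0)\le Ce^{-2\ell}\int_Be^{-2n\rho}dv_0\le Ce^{-2\ell}V .
$$
By Gronwall's inequality $\mathcal E(t)\le Ce^{-2\ell}V$, and therefore
\begin{equation}\label{s2}
\int_{B_0(x,3)}|\Theta|^2dv_t\le Ce^{-2\ell}V\quad\text{for }0\le t\le\delta .
\end{equation}
We have $B_0(x,\frac13)\subset B_\delta(x,1)\subset B_0(x,3)$ and
$\Vol_0B_0(x,\frac13)\ge V/C$. This proves (\ref{s1}).

Suppose now that we are in case A). Let $H$ solve
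$$
D_tH_k=R_{kl}H_l+[A_k,J],\qquad H(0)=0 .
$$
Comparison with (\ref{tor}) shows that
$|\Theta-H|(\cdot,t)\le e\,|\Theta|(\cdot,0)$ on $B$. In particular
$|H|\le C$. By (\ref{comm}),
$$
|D_t\n H|\le C\big(|Rc||\n H|+|\n Rc|(|H|+|\Theta|)+|\n^2Rc|\big)
\le C(|\n H|+1).
$$
Thus $|\n H|\le C$ on $B\times[0,\delta]$. By (\ref{s2}) at the times $0$ and
$\delta$, the integral of $|H|^2(\cdot,\delta)$ over $B_0(x,1)$ is at most
$Ce^{-2\ell}V$. For $0<a\le1$ we have $\Vol_0B_0(x,a)\ge a^nV/C$, so
averaging over $B_0(x,a)$ gives
$$
|H|(x,\delta)\le Ca+Ca^{-n/2}e^{-\ell}.
$$
With $a=e^{-\theta\ell}$ we get $|H|(x,\delta)\le Ce^{-\theta\ell}$. Since
$|\Theta|(x,0)\le2e^{-\theta\ell}$, the same bound holds for
$|\Theta|(x,\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lt}]
We first truncate $\lambda$. The closure of $B_0(p,2r)$ is compact, and it
contains $B_t(p,r)$ for all small $t$. As the flow is smooth up to $t=0$,
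there is a constant $\lambda_*\ge\lambda(\tau)$ such that the assumed
condition, A) or B), holds on $B_t(p,r)$, $0\le t\le\tau$, with $\lambda$
replaced by $\bar\lambda=\min\{\lambda,\lambda_*\}$. None of the constants
below depends on $\lambda_*$.

Define times backwards from $t_0=\tau$ by
$$
\lambda_j=2\bar\lambda(t_j),\qquad t_{j+1}=\max\{t_j-\lambda_j^{-2},0\}.
$$
Since $\lambda_j\le2\lambda_*$, there is a first $N$ with $t_N=0$. If
$\bar\lambda(t_j)<\lambda_*$, then $\lambda_j^{-2}\le t_j/4$, because
$t\lambda(t)^2\ge1$. Otherwise $\bar\lambda$ is constant on $[0,t_j]$. In
both cases
\begin{equation}\label{lam}
\bar\lambda\le\lambda_j\ \text{ on }[t_{j+1},t_j],\qquad
\lambda_j\le\lambda_{j+1}\le2\lambda_j .
\end{equation}
For $j\le N-2$ we have
$\lambda_j^{-1}=\lambda_j(t_j-t_{j+1})\le2\int_{t_{j+1}}^{t_j}\lambda\,dt$.
Also $\lambda_{N-1}^{-1}\le\lambda_0^{-1}\le\tau\lambda(\tau)$. Hence
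$\sum_{j<N}\lambda_j^{-1}\le3\int_0^\tau\lambda\,dt$.

Let $L=L(n)\ge20$ be a large constant, to be fixed below, and let
$C_0=24L$. Define
$$
r_N=r/4,\qquad r_j=r_{j+1}-L/\lambda_j,\qquad h_j(x)=r_j-d_{t_j}(p,x).
$$
Then $r_0\ge r/8$, and $\lambda_j^{-1}\le r/8$ for $j<N$.

Next we compare distances. Let $t,t'\in[t_{j+1},t_j]$. A curve from $p$ of
$g(t')$-length less than $r/4$ has $g(t)$-length less than $3r/4$. Indeed,
$|Rc|\le\lambda_j^2$ along the curve as long as its length stays below $r$,
and $|t-t'|\le\lambda_j^{-2}$. Thus
\begin{equation}\label{incl}
B_{t'}(p,r/4)\subset B_t(p,3r/4).
\end{equation}
If $h_j(x)>0$, it follows that $|Rc|\le\lambda_j^2$ on
$B_t(p,\lambda_j^{-1})\cup B_t(x,\lambda_j^{-1})$ for all
$t\in[t_{j+1},t_j]$. Under this assumption the distance estimate of
Hamilton and Perelman (\cite[Section 17]{H}, \cite[Lemma 8.3(b)]{P}) states
that $\frac d{dt}d_t(p,x)\ge-C\lambda_j$. Integrating and taking $L\ge2C$, we
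obtain
\begin{equation}\label{dist}
\lambda_jh_{j+1}(x)\ge\lambda_jh_j(x)+L/2\quad\text{whenever }h_j(x)>0 .
\end{equation}

We claim that for $0\le j\le N$, at time $t_j$ and at every $x$ with
$h_j(x)>0$,
\begin{equation}\label{ind1}
\avg_{B_{t_j}(x,1/\lambda_j)}|\Theta|^2\le\lambda_j^2e^{-2\lambda_jh_j(x)},
\end{equation}
and, in case A), also
\begin{equation}\label{ind2}
|\Theta|(x,t_j)\le\lambda_je^{-\theta\lambda_jh_j(x)} .
\end{equation}
This holds for $j=N$, since $g(0)$ is K\"ahler. Assume it for $j+1$, and let
$h_j(x)>0$. We apply Lemma \ref{step} to the flow
$\lambda_j^2\,g(t_{j+1}+\lambda_j^{-2}t)$, with
$$
\delta=\lambda_j^2(t_j-t_{j+1}),\qquad\ell=\lambda_jh_{j+1}(x),\qquad
\kappa=\lambda_j/\lambda_{j+1}.
$$
By (\ref{dist}), $\ell\ge10$. The ball $B$ of the lemma lies in
$B_{t_{j+1}}(p,r/4)$. So by (\ref{lam}) and (\ref{incl}), the rescaled flow
satisfies A), respectively B), on $B\times[0,\delta]$ with $\lambda=1$. For
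$y\in B$ the triangle inequality gives
$$
\lambda_{j+1}h_{j+1}(y)\ge\lambda_jh_{j+1}(y)\ge\ell-\rho(y)>0 .
$$
Since $\lambda_{j+1}\le2\lambda_j$, the induction hypothesis supplies the
assumptions of the lemma at the initial time. The lemma and (\ref{dist})
now give (\ref{ind1}) and (\ref{ind2}) with the extra factors $Ce^{-L}$ and
$Ce^{-\theta L/2}$ on the right. We fix $L$ so that both are at most $1$,
and the claim follows.

Finally, take $j=0$ and $x=p$ in (\ref{ind1}). As $\lambda_0=2\lambda(\tau)$
and $h_0(p)\ge r/8$, this is the assertion of the theorem.
\end{proof}

\section{The K\"ahler condition is preserved}

It remains to let the radius in Theorem \ref{lt} tend to infinity.

\begin{proof}[Proof of Theorem \ref{mt}]
We may assume $K\ge1$. Put
$$
\gamma=\max\{\beta,\tfrac12\},\qquad
\tau_0=\min\Big\{1,\frac{1-\gamma}{2C_0K}\Big\}.
$$
Fix $p\in M$ and $0<\tau\le\min\{\tau_0,T\}$. The number
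$d_*=\sup_{t\le\tau}d_t(o,p)$ is finite, as one sees by measuring a fixed
curve from $o$ to $p$. For $0<t\le\tau$ and $x\in B_t(p,r)$ we have
$$
K\big(t^{-\beta}+d_t(o,x)\big)\le K_rt^{-\gamma},\qquad
K_r=K\big(1+(d_*+r)\tau^\gamma\big).
$$
By the choice of $\tau_0$,
$$
C_0\int_0^\tau K_rt^{-\gamma}dt\le\frac{C_0K}{1-\gamma}+\frac{d_*+r}2 ,
$$
which is at most $r$ when $r$ is large. So Theorem \ref{lt} applies, and with
$\sigma_r=K_r\tau^{-\gamma}$ it gives
$$
\avg_{B_\tau(p,\,1/(2\sigma_r))}|\n J|^2\le4\sigma_r^2e^{-\sigma_rr/2}.
$$
As $r\to\infty$ we have $\sigma_r\to\infty$. The left side tends to
$|\n J|^2(p,\tau)$ and the right side tends to $0$.

Thus $(g(t),J(t))$ is K\"ahler for $t\le\min\{\tau_0,T\}$. The Ricci tensor
of a K\"ahler metric commutes with its complex structure, so (\ref{J})
gives $J(t)=J_0$ on this interval. If $\tau_0<T$, the flow $g(\tau_0+t)$
satisfies the hypotheses of the theorem with the same $K$ and $\beta$.
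After finitely many repetitions we reach the time $T$.
\end{proof}

For the corollary we need the following result, which is the K\"ahler case
of \cite[Corollary 1.2]{HP1} in the normalization (\ref{rf}).

\begin{Thm}[Huang-Peng]\label{hp}
Let $(g_0,J_0)$ be a complete K\"ahler metric with $-Kg_0\le Rc\le Kg_0$.
Two complete Ricci flows with initial value $g_0$ which are K\"ahler for
$J_0$ agree at every common time $t$ with $2Kt<1$.
\end{Thm}

\begin{proof}[Proof of Corollary \ref{cor}]
A flow which satisfies (\ref{c1}) is uniformly equivalent to $g_0$, hence
complete. By (\ref{tor}) and Gronwall's inequality, $|\n J|$ is bounded on
$M\times[0,T]$. So B) holds with a constant $\lambda$, and by Theorem
\ref{mt} the flow is K\"ahler for $J_0$. Given two such flows, choose $K>0$
which bounds the Ricci curvature of both. Theorem \ref{hp}, applied on
successive intervals of length $1/(4K)$, shows that they coincide.
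\end{proof}

\begin{Rk}
The derivatives of the Ricci tensor were used only to keep $\n J$ bounded.
In particular, suppose that a complete Ricci flow with bounded Ricci
curvature starts at a K\"ahler metric and does not stay K\"ahler. Then, by
case B) of Theorem \ref{mt}, the quotient $|\n J|/(t^{-\beta}+d_t(o,x))$ is
unbounded for every $0\le\beta<1$.
\end{Rk}

\end{document}
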